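\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rmrk}[theorem]{Remark}
\newenvironment{remark}{\begin{rmrk}\em}{\end{rmrk}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\torus}{\mathbb{S}^1}
\newcommand{\nl}{\mathcal{N}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}
\newcommand{\proof}{\noindent\textsc{Proof.} }
\newcommand{\proofof}[1]{\noindent\textsc{Proof of {#1}.} }

\begin{document}

\title{\textbf{Internal-wave billiards in \\ convex tables with a corner}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lenci, Bonanno and Cristadoro classified the asymptotic regimes of internal-wave billiards in trapezoid-like tables, and showed that for an actual trapezoid almost all parameters produce an attractor. We prove that \emph{every} table in their class has a hyperbolic global attractor in almost every direction to which their classification applies. We also prove that attractors exist in almost every direction for all convex, piecewise $C^3$ tables with a corner that is not formed by a horizontal and a vertical tangent. This includes all convex polygons except the upright rectangles. The exceptional directions have packing dimension less than one on compact intervals of non-degenerate directions, and we show that no bound below one holds uniformly. The proofs rest on a theorem about monotone families of circle homeomorphisms with a break. It also implies that almost every piecewise linear circle homeomorphism with a given number $n \ge 2$ of breaks is Morse--Smale.
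\end{abstract}

\section{Introduction}
\label{sec-intro}

In a uniformly stratified fluid, a wave of given frequency travels at a fixed angle $\theta$ to the vertical, and it keeps this angle when it is reflected by a wall. Such reflections can focus a beam. Maas and Lam \cite{ml} realized that in a closed container the focusing may drive all rays to a closed curve, and these \emph{wave attractors} were then seen in the laboratory \cite{mbsl}. The underlying dynamical system is the \emph{internal-wave billiard}: a particle in a planar table $\Omega$ runs alternately along chords that make angles $\theta$ and $-\theta$ with the vertical. The existence of hyperbolic attractors for this system, known as the Morse--Smale condition, is the standing hypothesis in the analysis of the wave problem in \cite{dwz, li}. We ask for how many $\theta$ it holds.

Lenci, Bonanno and Cristadoro \cite{lbc} considered the tables obtained from a rectangular trapezoid by replacing the slanted leg with the graph of a concave, piecewise $C^1$ function. We call them \emph{trapezoid-like}. Suppose that the tangents to the leg make angles between $\alpha_m$ and $\alpha_M$ with the vertical. Their main theorem \cite[Thm.~2.2]{lbc} says that for $\theta > \alpha_M$ there is either a global attractor, possibly semistable, or a beam of periodic trajectories, or else every trajectory is dense. It does not say which regime is typical. They answer this for the trapezoid, where almost every pair (slope of the leg, direction) gives an attractor \cite[Thm.~3.2]{lbc}. Their proof, modeled on \cite{bfg}, uses the Veech group of a particular dilation surface.

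The problem is one of mode locking for circle maps with \emph{breaks}, that is, jumps of the derivative. For smooth families with non-constant rotation number, irrational rotation numbers occupy positive measure, by a theorem of Herman. Khanin and Vul \cite{kv} proved that they occupy zero measure for maps that are smooth but for one break. Khmelev \cite{kh} treated piecewise smooth maps with several breaks. As reported in \cite{nt}, he deduced that a convex table which is smooth but for one corner has a periodic trajectory for almost every pair of chord directions. To our knowledge, these results need more than two derivatives between the breaks and a non-zero mean nonlinearity, which rules out both polygons and general trapezoid-like tables. For piecewise linear maps, Ghazouani \cite{g} proved that almost every map with \emph{two} breaks is Morse--Smale. With more breaks there is a new difficulty: breaks on different orbits can cancel each other at all scales, as in an example of Teplinsky \cite{te}. Trujillo \cite{tr} describes the invariant measure for almost every combinatorial type, but a one-parameter family may see only a null set of types. Finally, a dimension bound of the kind we prove was obtained by Graczyk and \'Swi\c{a}tek \cite{gs} for critical circle maps.

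Call a corner \emph{upright} if one of its two tangents is horizontal and the other is vertical. Our results are the following.
\begin{itemize}
\item[(1)] Every trapezoid-like table has, for almost every $\theta \in (\alpha_M, \pi/2)$, a global attractor and a global repellor, both hyperbolic. No extra smoothness is assumed.
\item[(2)] The remaining directions have packing dimension less than 1 in each compact subinterval of $(\alpha_M, \pi/2)$. They have Hausdorff dimension 1 in the whole interval.
\item[(3)] Every convex, piecewise $C^3$ table with a corner that is not upright has attractors for almost every $\theta \in (0, \pi/2)$. This covers every convex polygon other than an upright rectangle. For piecewise $C^3$ legs with $\alpha_M < \pi/2$, it also covers the range $[\alpha_m, \alpha_M]$ left open in \cite{lbc}.
\end{itemize}

Section \ref{sec-1d} states the main result, Theorem \ref{main-thm}, and reduces it to Theorem \ref{thm-circle} on circle maps. Section \ref{sec-tables} derives (1)--(3). Theorem \ref{thm-circle} is proved in Appendix \ref{app}.

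\section{Reduction to a family of circle maps}
\label{sec-1d}

Let $\Omega$ be a compact convex set with non-empty interior and perimeter 1. Let $z: \torus = \R/\Z \to \partial\Omega$ be the counterclockwise parametrization by arc length, and let $\phi(x)$ be the polar angle of the tangent. The function $\phi$ is non-decreasing and its jumps are the \emph{corners}, of which there are at most countably many. Let $\kappa$ be the finite measure $dx + d\phi$ on $\torus$.

An angle $\omega$ is \emph{regular} if each of the two supporting lines with polar angle $\omega$ meets $\partial\Omega$ in one point, and this point is either
\begin{itemize}
\item a corner, with neither tangent parallel to the line; or
\item a \emph{grazing point}, near which $\partial\Omega$ is $C^3$ with positive curvature.
\end{itemize}
Regular angles form an open set. For such an angle, let $\gamma_\omega$ be the orientation-reversing involution of $\torus$ that exchanges the endpoints of each chord with polar angle $\omega$. It is jointly continuous in $(x, \omega)$, and its fixed points are the two points of contact. Set
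\[
 \psi_\omega(x) := \log |\sin(\phi(x) - \omega)| .
\]
Let $\sigma_\omega(x) := \psi_\omega(x+) - \psi_\omega(x-)$ if $x$ is a corner, and $\sigma_\omega(x) := 0$ otherwise.

If $h$ is a bi-Lipschitz homeomorphism of $\torus$ and $\log|h'|$ has bounded variation, we write $\nl(h)$ for the signed measure $d\log|h'|$. Its atoms are the breaks of $h$.

\begin{lemma} \label{lem-gamma}
For each compact interval of regular angles there is a constant $K_0$ such that, in this interval:
\begin{itemize}
\item[(i)] $\gamma_\omega$ is $K_0$-Lipschitz, $|\nl(\gamma_\omega)| \le K_0 (\kappa + (\gamma_\omega)_* \kappa)$, and
$\nl(\gamma_\omega)(\{x\}) = \sigma_\omega(x) + \sigma_\omega(\gamma_\omega x)$;
\item[(ii)] for each $x$, the function $\omega \mapsto \gamma_\omega(x)$ is $K_0$-Lipschitz, and its derivative is almost everywhere at least $|z(x) - z(\gamma_\omega x)|$.
\end{itemize}
\end{lemma}

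\proof By compactness we may work near one angle. The height function $u(x) := \langle z(x), (-\sin\omega, \cos\omega) \rangle$ satisfies $u' = \sin(\phi - \omega)$ and $u \circ \gamma_\omega = u$. Differentiating this relation in $x$ and in $\omega$, with one-sided derivatives at corners, gives
\begin{equation} \label{der-gamma}
 \log|\gamma_\omega'| = \psi_\omega - \psi_\omega \circ \gamma_\omega, \qquad
 \partial_\omega \gamma_\omega(x) = \frac{|z(x) - z(\gamma_\omega x)|}{|\sin(\phi(\gamma_\omega x) - \omega)|} .
\end{equation}
Outside a neighborhood of the grazing points, $|\sin(\phi - \omega)|$ is bounded below, and all the claims follow from (\ref{der-gamma}). Near a grazing point $x_0$, the point $x' = \gamma_\omega(x)$ solves
\[
 \int_0^1 \sin\big( \phi(x + r(x'-x)) - \omega \big) \, dr = 0 .
\]
The left-hand side is $C^2$ in $(x, x', \omega)$. At $x = x' = x_0$ its derivatives in $x$ and in $x'$ are equal, with modulus $\phi'(x_0)/2 \ne 0$. So $\gamma_\omega(x)$ is $C^2$ in $(x, \omega)$ there, with $\gamma_\omega'$ close to $-1$, and the claims hold there too.
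\qed

A direction $\theta \in (0, \pi/2)$ is \emph{regular} if both angles $\omega_\pm := \pi/2 \pm \theta$ are. We abbreviate the subscripts $\omega_\pm$ to $\pm$ and set
\[
 f_\theta := \gamma_+ \circ \gamma_- .
\]
This orientation-preserving homeomorphism of $\torus$ is the chess billiard map of \cite{nt, dwz}. It records every second collision, so it is a Poincar\'e map for the billiard.

We say that $\theta$ is \emph{Morse--Smale} if $f_\theta$ has periodic points, the corresponding trajectories avoid the corners, and $(f_\theta^q)'(x) \ne 1$ at every point $x$ of period $q$. In this case there are finitely many periodic trajectories, each attracting or repelling. Every other trajectory converges to an attracting one in the future and to a repelling one in the past.

\paragraph{Notation.} We write $\dim_H$ and $\dim_P$ for Hausdorff and packing dimension. Recall that $\dim_H \le \dim_P$, and that a countable union of sets of upper box dimension at most $d$ has packing dimension at most $d$.

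\begin{theorem} \label{main-thm}
Let $\Omega$ be a convex table with a corner $a$, and put $\phi_1 := \phi(a-)$, $\phi_2 := \phi(a+)$. Let $J$ be a compact interval of regular directions on which
\begin{equation} \label{nondeg}
 \cos(\phi_1 + \phi_2) + \cos 2\theta \, \cos(\phi_2 - \phi_1) \ne 0 .
\end{equation}
Then one of the following holds.
\begin{itemize}
\item[(i)] For every $\theta \in J$, every trajectory converges to a corner.
\item[(ii)] The directions in $J$ that are not Morse--Smale form a set of packing dimension less than 1, hence of Lebesgue measure zero.
\end{itemize}
\end{theorem}

\begin{remark} \label{rk-upright}
The left-hand side of (\ref{nondeg}) vanishes for all $\theta$ exactly when $a$ is upright. For any other corner it vanishes for at most one $\theta \in (0, \pi/2)$.
\end{remark}

We now isolate the properties of $(f_\theta)$ that matter. Let $J$ be a compact interval. For $t \in J$ let $F_t: \R \to \R$ be a lift of an orientation-preserving bi-Lipschitz homeomorphism $f_t$ of $\torus$, with $\log f_t'$ of bounded variation. Write $\nl_t := \nl(f_t)$, and let $\rho(t) \in \R$ be the rotation number of $F_t$. A \emph{marked point} is a function $b: J \to \R$ such that $b(t)$ is non-increasing and $F_t(b(t))$ is non-decreasing. We assume:
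\begin{itemize}
\item[(H1)] $K^{-1}(s-t) \le F_s(x) - F_t(x) \le K(s-t)$ for all $x$ and all $t<s$.
\item[(H2)] There are a measure space $(Y, \nu)$ of finite mass $V>0$ and marked points $b_y$, measurable in $y \in Y$, such that, for all $t$ and all Borel sets $B \subset \torus$,
\[
 |\nl_t|(B) \le \nu\{ y : b_y(t) \bmod 1 \in B \} .
\]
\end{itemize}
Then $e^{-V} \le F_t' \le e^V$, and $\rho$ is continuous and non-decreasing. Marked points are continuous, because for $t<s$
\[
 0 \le F_s(b(t)) - F_s(b(s)) \le F_s(b(t)) - F_t(b(t)) \le K(s-t) .
\]
Hence, for marked points $u, v$ and $k \ge 2$,
\begin{equation} \label{mono}
 t \mapsto F_t^k(u(t)) - v(t) \quad \mbox{is continuous and strictly increasing.}
\end{equation}
In particular, a marked point is periodic for only countably many $t$.

\begin{theorem} \label{thm-circle}
Assume {\rm (H1)} and {\rm (H2)}.
\begin{itemize}
\item[(i)] Let $a$ be a marked point and let $\orb_t \subset \torus$ be the full $f_t$-orbit of $a(t)$. For every $\sigma>0$ there is $\delta = \delta(K, V, \sigma) > 0$ such that the set
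\[
 E := \{ t \in J : \rho(t) \notin \Q, \ |\nl_t(\orb_t)| \ge \sigma \}
\]
has $\dim_P E \le 1 - \delta$.
\item[(ii)] The parameters $t$ for which $f_t$ has a point $x$ of some period $q$ with $(f_t^q)'(x+) = 1$ form a set of packing dimension at most $1/2$.
\end{itemize}
\end{theorem}

The proof is in Appendix \ref{app}.

\medskip

\proofof{Theorem \ref{main-thm}} Suppose first that $\gamma_+$ and $\gamma_-$ have a common fixed point for some $\theta \in J$. It lies on two supporting lines, so it is a corner. It remains fixed by both maps throughout $J$, because the tangent angles at a corner are not regular. Conversely, $f_\theta(x) = x$ means $\gamma_- x = \gamma_+ x$, and both must equal $x$ since a chord has only one direction. So $f_\theta$ has fixed points, all of them corners, and (i) holds.

From now on there is no common fixed point, so by compactness
\begin{equation} \label{chords}
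 \inf_{x \in \torus, \, \theta \in J} \big( |z(x) - z(\gamma_- x)| + |z(\gamma_- x) - z(f_\theta x)| \big) > 0 .
\end{equation}
Lift $\gamma_\pm$ to decreasing involutions of $\R$, continuous in $\theta$, and let $F_\theta := \gamma_+ \circ \gamma_-$. As $\theta$ grows, $\gamma_+$ moves up and $\gamma_-$ moves down, and both motions increase $F_\theta$. Lemma \ref{lem-gamma} bounds the two contributions above by constants and below by constant multiples of the two lengths in (\ref{chords}). This gives (H1).

For each $x$, the functions $x$, $\gamma_-(x)$, $F_\theta^{-1}(x)$ of $\theta$ are marked points, since their images under $F_\theta$ are $F_\theta(x)$, $\gamma_+(x)$, $x$. By the chain rule and Lemma \ref{lem-gamma},
\[
 |\nl_\theta| \le K_0 \big( \kappa + 2 (\gamma_-)_* \kappa + (f_\theta^{-1})_* \kappa \big) .
\]
So (H2) holds, with $Y$ made of three copies of $[0,1)$. Also,
\[
 \nl_\theta(\{x\}) = \sigma_-(x) + \sigma_-(\gamma_- x) - \sigma_+(\gamma_- x) - \sigma_+(f_\theta x) .
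\]
Summing over the orbit $\orb_\theta$ of the corner $a$, we get the absolutely convergent expression
\begin{equation} \label{total}
 \nl_\theta(\orb_\theta) = \sum_{x \in \orb_\theta} (\sigma_- - \sigma_+)(x) + \sum_{x \in \gamma_- \orb_\theta} (\sigma_- - \sigma_+)(x) .
\end{equation}

The set $\orb_\theta \cup \gamma_- \orb_\theta$ consists of the images of $a$ under the alternating words in $\gamma_\pm$. For words of length at least 2 these images are $F_\theta^{\pm k}(a)$ and $F_\theta^{\pm k}(\gamma_\pm a)$, with $k \ge 1$, and they are strictly monotone in $\theta$. A word of length 1 sends $a$ to a given point $a' \ne a$ for at most one $\theta$. Thus, for all but countably many $\theta$, the only corner that appears in (\ref{total}) is $a$. It appears once or twice, so $|\nl_\theta(\orb_\theta)| \ge |\sigma_-(a) - \sigma_+(a)|$.

Now $\sigma_-(a) - \sigma_+(a) = \log|A_2/A_1|$, where
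\[
 A_1 := \cos(\phi_1 + \theta) \cos(\phi_2 - \theta), \qquad A_2 := \cos(\phi_2 + \theta) \cos(\phi_1 - \theta) .
\]
We have $A_1 - A_2 = \sin 2\theta \, \sin(\phi_2 - \phi_1) \ne 0$, while $A_1 + A_2$ is the left-hand side of (\ref{nondeg}). So $|\sigma_-(a) - \sigma_+(a)|$ has a positive minimum on $J$. By Theorem \ref{thm-circle}(i), the directions in $J$ with irrational rotation number have packing dimension less than 1.

A periodic trajectory passes through a corner $x$ only if one of the marked points $x$, $\gamma_-(x)$ is periodic, which happens for countably many $\theta$. The other directions that have rational rotation number and are not Morse--Smale are covered by Theorem \ref{thm-circle}(ii).
\qed

\section{Trapezoid-like tables and polygons}
\label{sec-tables}

A trapezoid-like table has two horizontal bases and a vertical left side. Its right side is the graph of a strictly decreasing, concave, piecewise $C^1$ function, which may be continued downwards by a vertical segment. The angle between the right side and the vertical is largest at the top, where it equals $\alpha_M > 0$. We assume $\alpha_M < \pi/2$, as otherwise the range of directions studied in \cite{lbc} is empty.

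\begin{theorem} \label{thm-trap}
For every trapezoid-like table there is a set $\mathcal{E} \subset (\alpha_M, \pi/2)$ with the following properties.
\begin{itemize}
\item[(i)] For $\theta \in (\alpha_M, \pi/2) \setminus \mathcal{E}$ there are exactly two oriented periodic trajectories. Both are hyperbolic. One attracts every non-periodic trajectory in the future and the other does so in the past.
\item[(ii)] $\dim_P (\mathcal{E} \cap J) < 1$ for every compact interval $J \subset (\alpha_M, \pi/2)$. In particular, $\mathcal{E}$ has measure zero.
\item[(iii)] For every $\theta_0 \in (\alpha_M, \pi/2)$, the directions in $(\theta_0, \pi/2)$ for which all trajectories are dense form a subset of $\mathcal{E}$ of Hausdorff dimension 1.
\end{itemize}
\end{theorem}

\proof Let $\theta > \alpha_M$. No tangent to $\partial\Omega$ is parallel to a chord of the billiard, and the four supporting lines touch $\Omega$ at the four endpoints of the bases. So $\theta$ is regular and $f_\theta$ has no fixed point. At the upper right corner, $\phi_1 = \pi/2 + \alpha_M$ and $\phi_2 = \pi$, so the left-hand side of (\ref{nondeg}) is $(1 + \cos 2\theta) \sin\alpha_M > 0$. Let $\mathcal{E}$ be the set of directions that are not Morse--Smale. Theorem \ref{main-thm} gives (ii).

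By \cite[Thm.~2.2(ii)]{lbc}, if there are periodic trajectories, then either they fill a non-degenerate beam or there are at most two of them. For a Morse--Smale direction there is no beam, and there are at least one attracting and one repelling trajectory. This gives (i).

For (iii) we use the notation (\ref{def-delta})--(\ref{def-ell}) and the estimate (\ref{tongue}) of the appendix. First, $\rho$ is not constant on any interval $(\theta_0, \pi/2)$. Indeed, by (\ref{tongue}) a constant value would be rational, say $p/q$. But a periodic trajectory must touch both bases, which $2q$ chords cannot do when $\theta$ is close to $\pi/2$.

Next put $w := \psi_- - \psi_+$. By (\ref{der-gamma}),
\[
 \log f_\theta' = (w - w \circ \gamma_-) + \psi_+ - \psi_+ \circ f_\theta .
\]
So in the metric $e^{\psi_+} dx$, which is equivalent to $dx$, the logarithm of the derivative of $f_\theta$ is $w - w \circ \gamma_-$. The function $w$ vanishes on horizontal and vertical sides and is monotone on the right side. It follows that the variation of $w - w \circ \gamma_-$ is at most
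\[
 v(\theta) := 4 \log \frac{\sin(\theta + \alpha_M)}{\sin(\theta - \alpha_M)} ,
\]
which tends to 0 as $\theta \to \pi/2$. Fix an integer $A \ge 2$ and $\eps>0$. Choose a compact interval $J \subset (\theta_0, \pi/2)$ on which $\rho$ is not constant and $Av \le \eps \log \sqrt 2$. Let $X$ be the set of interior points $\theta$ of $J$ such that $\rho(\theta)$ is irrational, with all but finitely many partial quotients at most $A$.

Let $\theta \in X$. In this paragraph constants may depend on $\theta$. Every $k \le q_{n+2}$ is a sum of at most $An + O(1)$ denominators $q_i$. Denjoy's inequality in the new metric, together with $q_n \ge 2^{(n-1)/2}$, then gives $(f_\theta^k)' \le C e^{Avn} \le C q_n^\eps$. The first $q_{n+2}$ iterates of an arc $g([\xi, \xi + d_n])$ cover the circle. Hence $\Delta_n \ge c q_n^{-1-\eps}$ and $\ell_n \ge c q_n^{-2-\eps}$. By (\ref{tongue}), if $|\theta' - \theta| \le c' q_n^{-2-\eps}$, then $\rho(\theta')$ lies between $p_n/q_n$ and $p_{n+1}/q_{n+1}$, so $|\rho(\theta') - \rho(\theta)| \le q_n^{-2}$. Since $q_{n+1}/q_n$ is bounded, $\rho$ is H\"older at $\theta$ with exponent $2/(2+\eps)$.

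Splitting $X$ into countably many sets on which the H\"older constant is uniform, we obtain $\dim_H X \ge \frac{2}{2+\eps} \dim_H \rho(X)$. The set $\rho(X)$ contains a M\"obius image of the set of irrationals in $(0,1)$ with all partial quotients at most $A$. By Jarn\'{\i}k's theorem \cite{j}, the dimension of this set tends to 1 as $A \to \infty$. Let $A \to \infty$ and $\eps \to 0$. Since all trajectories are dense for $\theta \in X$, by Denjoy's theorem, (iii) follows.
\qed

\begin{theorem} \label{thm-all}
Let $\Omega$ be a convex table bounded by finitely many closed $C^3$ arcs, with a corner that is not upright. Then, for almost every $\theta \in (0, \pi/2)$, either $\theta$ is Morse--Smale or every trajectory converges to a corner.

If $\Omega$ is a convex polygon other than an upright rectangle, there is moreover a finite set of directions such that, in every compact interval avoiding it, the exceptions have packing dimension less than 1.
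\end{theorem}

\proof An angle that is not regular is, modulo $\pi$, a tangent angle at an endpoint of an arc or a critical value of $\phi$ on an arc. By Sard's theorem such angles form a null set. For a polygon they form a finite set. Remove the corresponding directions, and the direction of Remark \ref{rk-upright} if it exists. What remains is open, and Theorem \ref{main-thm} applies to each compact interval in it. Finally, a convex polygon whose corners are all upright is an upright rectangle.
\qed

We close with three comments.
\begin{enumerate}
\item The hypothesis on the corner cannot be dropped. In a disc, $f_\theta$ is the rotation by the angle $4\theta$. The half disc and the quarter disc cut along the coordinate axes unfold to the disc, and an upright rectangle unfolds to a flat torus. These tables have only upright corners, and for almost every $\theta$ they have no periodic trajectory.

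\item Let $F$ lift any orientation-preserving bi-Lipschitz circle homeomorphism $f$ that has a break and for which $\log f'$ has bounded variation. The family $F_t = F+t$ satisfies (H1) and (H2), with $\nu = |\nl(f)|$ and $b_y \equiv y$. For all but countably many $t$, no break is periodic and no two breaks share an orbit. By Theorem \ref{thm-circle}, outside a set of $t$ of packing dimension less than 1, the map $f_t$ has periodic orbits and all of them are hyperbolic. Now parametrize the piecewise linear homeomorphisms with $n \ge 2$ breaks by the breaks and their images. By Fubini's theorem, almost all of them are Morse--Smale. The case $n=2$ is the main theorem of \cite{g}.

\item We do not know whether the first part of Theorem \ref{thm-all} holds with no smoothness at the grazing points, since $\log f_\theta'$ may then have infinite variation. Also, uniqueness of the attractor is claimed only in Theorem \ref{thm-trap}.
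\end{enumerate}

\appendix

\section{Appendix: Monotone families of circle homeomorphisms with a break}
\label{app}

Here we prove Theorem \ref{thm-circle}. The plan for part (i) is as follows. At each scale, either other singularities come very close to the orbit of $a$, or the break makes the invariant measure less uniform by a definite amount. If the second alternative is frequent, $t$ is abnormally close to parameters with rational rotation number. If the first is frequent, $t$ is abnormally close to parameters where the orbit of $a$ hits another marked point. Both sets of $t$ are small. Comparing distances in parameter space with rational approximations of $\rho$ is an idea found in \cite{ts, gs}. Detecting a break through the distortion of ratios is customary in the study of singular invariant measures, see \cite{dk}.

The positive constants $C, c$ depend only on $K$, $V$, $\sigma$, and may change from line to line. We write $A \asymp B$ for $cB \le A \le CB$.

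Fix $t$ in the interior of $J$ with $\alpha := \rho(t)$ irrational. Let $p_n/q_n$ be the convergents of $\alpha$ and $d_n := |q_n \alpha - p_n|$. We use the standard facts, for $n \ge 1$,
\begin{equation} \label{cf1}
 \frac{1}{2q_{n+1}} < d_n < \frac{1}{q_{n+1}}, \qquad d_{n-1} \ge d_n + d_{n+1} > 2 d_{n+1},
\end{equation}
\begin{equation} \label{cf2}
 |k\alpha - p| \ge d_{n-1} \quad \mbox{for integers } (k,p) \ne (0,0) \mbox{ with } |k| < q_n .
\end{equation}
Denjoy's theorem and Denjoy's inequality hold for our maps \cite[Chap.~VI]{h}. The first gives a lift $g$ of a circle homeomorphism with $F_t(g(\xi)) = g(\xi + \alpha)$, which we normalize by $g(0) = a(t)$. The second says that $|\log (F_t^{q_n})'| \le V$ almost everywhere. Set
\begin{equation} \label{def-delta}
 D(\xi, r) := g(\xi + r) - g(\xi), \qquad \Delta_n(\xi) := D(\xi, d_n),
\end{equation}
\begin{equation} \label{def-ell}
 Z_n(\xi, k) := \sum_{j=0}^{k-1} \frac{1}{\Delta_n(\xi + j\alpha)}, \qquad \ell_n := \frac{1}{\max_\xi Z_n(\xi, q_n)} .
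\end{equation}
Clearly $Z_n(\xi, k) \ge k$. Consecutive terms of this sum are comparable, so adding or removing a term at either end changes it by a bounded factor, as long as it stays non-empty.

By Denjoy's inequality, $\Delta_n(\xi \pm d_n)/\Delta_n(\xi) \in [e^{-V}, e^V]$. With (\ref{cf1}) this gives $\Delta_n \ge (1 + e^{-V}) \Delta_{n+2}$. Hence, with $\beta := \frac12 \log_2 (1 + e^{-V}) < 1$,
\begin{equation} \label{decay}
 \Delta_{n+h} \le 2^{1 - \beta h} \Delta_n \qquad (h \ge 0) .
\end{equation}

The first lemma measures how fast an orbit moves with the parameter.

\begin{lemma} \label{lem-move}
Let $n \ge 1$, $1 \le k \le q_{n+1}$, $\xi \in \R$ and $s \in J$. The deviation
\[
 g^{-1}\big( F_s^k(g(\xi)) \big) - \xi - k\alpha
\]
has the sign of $s-t$. Its modulus is larger than $d_n$ if $|s-t| \ge C/Z_n(\xi, k)$, and smaller than $d_n$ if $|s-t| \le c/Z_n(\xi, k)$.
\end{lemma}

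\proof Let $s>t$, $I := g([\xi, \xi + d_n])$ and $I_j := F_t^j(I)$. By (\ref{cf2}), the intervals $I_0, \ldots, I_{k-1}$ have disjoint interiors mod 1. So $(F_t^j)' \asymp |I_j|/|I|$ on $I$, for $j \le k$. Put $x_j := F_t^{-j} F_s^j(g(\xi))$. By (H1) this sequence increases, and
\[
 F_t^j(x_j) - F_t^j(x_{j-1}) = (F_s - F_t)\big( F_s^{j-1}(g(\xi)) \big) \asymp s-t .
\]
If the deviation is at most $d_n$, all the $x_j$ lie in $I$. Then $x_j - x_{j-1} \ge c(s-t)|I|/|I_j|$, and summing gives $(s-t) Z_n(\xi, k) \le C$. If the deviation is at least $d_n$, the sets $[x_{j-1}, x_j] \cap I$ cover $I$. Their lengths are at most $C(s-t)|I|/|I_j|$, and summing gives $(s-t) Z_n(\xi, k) \ge c$. For $s<t$, use $I = g([\xi - d_n, \xi])$, whose iterates have comparable lengths.
\qed

We have $\rho(s) = p_n/q_n$ exactly when, for $k = q_n$ and some $\xi$, the deviation equals $p_n - q_n \alpha$. Since $\ell_n \to 0$, the lemma and the intermediate value theorem give, for all large $n$,
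\begin{equation} \label{tongue}
 \dist\big( t, \rho^{-1}(p_n/q_n) \big) \asymp \ell_n .
\end{equation}

To estimate $\ell_n$ we introduce, for $0 < r \le 1$,
\[
 H(r) := \int_0^1 \log \frac{r}{D(\xi, r)} \, d\xi, \qquad \chi_r(\xi) := \log \frac{D(\xi, r)}{D(\xi - r, r)} .
\]
One may think of $H(r)$ as the entropy of the invariant measure relative to Lebesgue measure, at scale $r$. Since $\int_0^1 D(\xi, r) \, d\xi = r$, Jensen's inequality gives $H \ge 0$. It also gives
\begin{equation} \label{jensen}
 \frac{1}{\ell_n} \ge q_n \int_0^1 \frac{d\xi}{\Delta_n(\xi)} \ge \frac{q_n}{d_n} \, e^{H(d_n)} \ge q_n q_{n+1} \, e^{H(d_n)} .
\end{equation}
Moreover, by translation invariance,
\begin{equation} \label{increment}
 H(r) - H(2r) = \int_0^1 \log \frac{D(\xi - r, r) + D(\xi, r)}{2 \sqrt{D(\xi - r, r) D(\xi, r)}} \, d\xi
 = \int_0^1 \log\cosh \frac{\chi_r(\xi)}{2} \, d\xi \ge 0 .
\end{equation}

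We now define what it means for another singularity to be close to the orbit of $a$. A \emph{random pair} $(u,v)$ is obtained by choosing $y$ with law $\nu/V$ and then taking $(a, b_y)$ or $(b_y, a)$ with equal probabilities. For a pair $(u,v)$, put
\[
 \eps_{k,p} := g^{-1}(u(t)) + k\alpha - g^{-1}(v(t)) - p .
\]
Let $P \ge 1$ and $k_0 \ge 2$ be integers. A level $i \ge 1$ is \emph{resonant} for the pair if there are integers $k, p$ with
\begin{equation} \label{resonant}
 k_0 \le k \le q_i, \qquad |\eps_{k,p}| \le d_{i+P} .
\end{equation}
We then call $(k,p)$ a \emph{witness} of $i$. Let $\pi_i$ be the probability that $i$ is resonant. The integer $P$ will depend only on $K, V, \sigma$. The integer $k_0$ will be large depending on $t$, but not on the pair.

\begin{lemma} \label{lem-gain}
There are an integer $P' \ge 4$ and $c_1>0$, depending only on $V$ and $\sigma$, with the following property. Let $t \in E$ and let $k_0$ be large. Put $Q := P + P' + 1$, and let $r_i$ be the power of 2 in $(d_{i+P}/4, \, d_{i+P}/2]$. Then, for all large $i$ such that $\pi_i \le \sigma/(10V)$,
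\[
 H(r_i) - H(2r_i) \ge c_1 \, \frac{q_i}{q_{i+Q}} .
\]
\end{lemma}

\proof Write $r = r_i$ and note that $r > d_{i+P+4}$. Let $|\xi| \le d_{i+P+P'}$. We follow $\chi_r$ along the orbit of $\xi$.

Consider first the central part of the orbit. Put $G := F_t^{2k_0 - 1}$, $x_0 := g((1 - k_0)\alpha)$ and $\xi' := \xi + (1 - k_0)\alpha$. The jump of $\log G'$ at $x_0$ is
\[
 \sigma' = \nl_t\big( \{ f_t^k(a(t)) : |k| < k_0 \} \big) .
\]
For $k_0$ large, $0.9\,\sigma \le |\sigma'| \le V$. The difference $\chi_r(\xi + k_0 \alpha) - \chi_r(\xi')$ is the logarithm of the ratio between the means of $G'$ on $g([\xi', \xi' + r])$ and on $g([\xi' - r, \xi'])$. Both intervals have length at least $e^{-V} \Delta_{i+P+4}(\xi')$, and their common endpoint is within $e^V \Delta_{i+P+P'}(\xi')$ of $x_0$. So, by (\ref{decay}), the first lies to the right of $x_0$ and the second to the left, except for a fraction $C 2^{-\beta P'}$ of their lengths. Both shrink to $x_0$ as $i \to \infty$. The two means are therefore $G'(x_0+)$ and $G'(x_0-)$, up to relative errors at most $C 2^{-\beta P'} + o(1)$, uniformly in $\xi$. Fixing $P'$ large, we get, for all large $i$,
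\begin{equation} \label{central}
 |\chi_r(\xi + k_0 \alpha) - \chi_r(\xi + (1 - k_0)\alpha)| \ge 0.7 \, \sigma .
\end{equation}

For the other steps, let $B_k := g([k\alpha - d_{i+P}, \, k\alpha + d_{i+P}]) \bmod 1$. Since $|\xi| + r \le d_{i+P}$, comparing two means of $F_t'$ gives
\[
 |\chi_r(\xi + (k+1)\alpha) - \chi_r(\xi + k\alpha)| \le |\nl_t|(B_k) .
\]
The arcs $B_k$ with $k_0 \le k \le q_i$ are disjoint, by (\ref{cf1}) and (\ref{cf2}). If $b_y(t)$ lies in one of them, then $i$ is resonant for $(a, b_y)$. The same holds for the arcs $B_{-k}$ and the pair $(b_y, a)$. By (H2),
\[
 \sum_{k_0 \le |k| \le q_i} |\nl_t|(B_k) \le 2V \pi_i \le 0.2 \, \sigma .
\]
With (\ref{central}), this shows that $|\chi_r(\xi + k\alpha) - \chi_r(\xi - k\alpha)| \ge \sigma/2$ for $k_0 \le k \le q_i$. Hence
\[
 \log\cosh \frac{\chi_r(\xi + k\alpha)}{2} + \log\cosh \frac{\chi_r(\xi - k\alpha)}{2} \ge \log\cosh \frac{\sigma}{8} .
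\]
Integrate over $\xi$ and sum over $k$. By disjointness and (\ref{increment}),
\[
 H(r) - H(2r) \ge (q_i - k_0) \, d_{i+P+P'} \log\cosh(\sigma/8) .
\]
Once $q_i \ge 2k_0$, the claim follows from (\ref{cf1}), with $c_1 = \frac14 \log\cosh(\sigma/8)$.
\qed

Next we translate resonances into parameter space. Fix a pair $(u,v)$. By (\ref{mono}), for $k \ge 2$ and $p \in \Z$ there is at most one $s \in J$ with $F_s^k(u(s)) = v(s) + p$. Call it $\tau_{k,p}$. Let $S_k$ be the finite set of all $\tau_{k',p}$ with $2 \le k' \le k$. Given integers $R \ge 1$ and $j \ge 0$, we say that a real number $t$ is \emph{$j$-captured} by the pair if, for some $k$, exactly one point of $S_k$ is within $2^{-j}$ of $t$, and this point is within $2^{-j-R}$ of $t$. Let $\varphi_j(t)$ be the probability that $t$ is $j$-captured. The $\tau_{k,p}$ are measurable in $y$ by (\ref{mono}), and the events we consider are countable Boolean combinations of linear inequalities in them, so they are measurable.

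\begin{lemma} \label{lem-capture}
For every $R$ there is $P = P(K, V, R)$ with the following property. Let $t$ be as above and let $k_0$ be large. If $n$ is large and $\ell_m \ge 2^{-9n}$ for $1 \le m \le n$, then
\[
 \sum_{0 \le j < 11n} \varphi_j(t) \ge \beta \sum_{i=1}^n \pi_i .
\]
\end{lemma}

\proof It suffices to show, for each pair, that the number of $j < 11n$ for which $t$ is $j$-captured is at least $\beta$ times the number of resonant levels $i \le n$.

Let $(k,p)$ witness some level $i \le n$. By (\ref{resonant}), the levels up to $n$ that it witnesses form an interval $[m, m']$. Put $\xi := g^{-1}(u(t))$ and $Z := Z_m(\xi, k)$. We claim that $\tau_{k,p}$ exists, and that
\begin{equation} \label{near}
 |t - \tau_{k,p}| \le C \, 2^{-\beta(m' - m + P)} / Z ,
\end{equation}
\begin{equation} \label{far}
 |t - \tau_{k',p'}| > \lambda := c/Z \quad \mbox{whenever } 2 \le k' \le k, \ (k',p') \ne (k,p) .
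\end{equation}

To prove (\ref{near}), suppose $\eps_{k,p} \le 0$, that is, $F_t^k(u(t)) - v(t) \le p$. Let $s := t + C/Z_{m'+P}(\xi, k)$. Since $s - t \le C/k_0$, we have $s \in J$ if $k_0$ is large. Apply Lemma \ref{lem-move} to $k-1$ iterates of $g(\xi + \alpha) = F_t(u(t))$. Since $|\eps_{k,p}| \le d_{m'+P}$ and $u, v$ are marked points, we get
\[
 F_s^k(u(s)) - v(s) \ge F_s^{k-1}\big( F_t(u(t)) \big) - v(t) > p .
\]
So $\tau_{k,p} \in [t,s]$, and (\ref{near}) follows from (\ref{decay}). The case $\eps_{k,p} > 0$ is symmetric.

To prove (\ref{far}), note that $|\eps_{k',p'}| \ge d_{m-1} - d_{m+1} \ge d_m$, by (\ref{cf2}) and (\ref{cf1}). Suppose $\eps_{k',p'} < 0$, so that $s := \tau_{k',p'} > t$. Then
\[
 F_s^{k'+1}(u(t)) \ge F_s^{k'+1}(u(s)) = F_s(v(s)) + p' \ge F_t(v(t)) + p' .
\]
So the deviation of the orbit of $u(t)$ after $k'+1 \le q_{m+1}$ steps is at least $-\eps_{k',p'} \ge d_m$. By Lemma \ref{lem-move}, $s - t > c/Z_m(\xi, k'+1)$, and $Z_m(\xi, k'+1) \le CZ$. The other sign is again symmetric.

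We may assume $\lambda \le 1$. Assign to the witness $(k,p)$ the first $\lceil \beta(m' - m + 1) \rceil$ integers $j$ with $2^{-j} \le \lambda$. They satisfy $2^{-j} \ge 2^{-2 - \beta(m' - m)} \lambda$. If $P$ is large in terms of $K, V, R$, then (\ref{near}) gives $|t - \tau_{k,p}| \le 2^{-j-R}$ for all of them. So $t$ is $j$-captured, by (\ref{far}). Since $Z \le 1/\ell_m \le 2^{9n}$, these integers are at most $10n + C < 11n$.

No integer $j$ is assigned to two witnesses. Indeed, if $(k',p') \ne (k,p)$ shared it, with $k' \le k$, we would have $|t - \tau_{k',p'}| \le 2^{-j} \le \lambda$, against (\ref{far}). Summing over the witnesses ends the proof.
\qed

\begin{lemma} \label{lem-rare}
Let $\eta_0 > 0$, and let $R \ge 1$ satisfy $2^R \ge 24/\eta_0$. For each integer $N \ge 1$, the set of $t \in J$ with $\sum_{0 \le j < RN} \varphi_j(t) \ge \eta_0 RN$ is covered by intervals of length $2^{-R(N+1)}$, of total length at most $(|J| + 2) R \, e^{-\eta_0 N/2}$.
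\end{lemma}

\proof Fix a pair. Let $t, t'$ be $j$-captured, by points $\tau \in S_k$ and $\tau' \in S_{k'}$ with $k \le k'$, and let $|t - t'| \le 2^{-j-1}$. Then $\tau \in S_{k'}$ and $|\tau - t'| \le 2^{-j}$, so $\tau = \tau'$. Consequently, the $j$-captured points of a half-open dyadic interval of length $2^{-j}$ meet at most 6 of its dyadic subintervals of length $2^{-j-R}$.

Let $\bar\varphi_j(t) \ge \varphi_j(t)$ be the probability that the dyadic interval of length $2^{-j-R}$ containing $t$ has a $j$-captured point. The function $\bar\varphi_j$ is constant on such intervals, and its mean on each dyadic interval of length $2^{-j}$ is at most $6 \cdot 2^{-R}$. As $e^x \le 1 + 2x$ on $[0,1]$, the mean of $e^{\bar\varphi_j}$ there is at most $e^{\eta_0/2}$. For $0 \le i < R$ put $\Sigma_i := \sum_{h=0}^{N-1} \bar\varphi_{i+hR}$. Integrating from the finest scale to the coarsest, we find that $e^{\Sigma_i}$ has mean at most $e^{\eta_0 N/2}$ on each dyadic interval of length 1. By Markov's inequality, $\{ \Sigma_i \ge \eta_0 N \}$ has measure at most $e^{-\eta_0 N/2}$ in each of them. These $R$ sets are unions of dyadic intervals of length $2^{-R(N+1)}$, and they cover the set in the statement.
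\qed

\proofof{Theorem \ref{thm-circle}(i)} We fix the constants in the following order. Put $\eta_0 := \beta\sigma/(240V)$. Take $R$ from Lemma \ref{lem-rare}, $P$ from Lemma \ref{lem-capture}, and $P', Q, c_1$ from Lemma \ref{lem-gain}. Finally, put $\eta := \min\{ 1, \, 16^{-3Q} c_1/12 \}$. All of them depend only on $K, V, \sigma$. The constants implied by $O(\cdot)$ below may depend on the family, but not on $t$ or $n$.

Let $t \in E$ be an interior point of $J$. Fix $k_0$ large enough for Lemmas \ref{lem-gain} and \ref{lem-capture}, and let $n$ be large depending on $t$ and $k_0$. There are three cases. In each we place $t$ in a collection of intervals that depends on $n$ but not on $t$.

\medskip\noindent
\emph{Case 1: $q_n > 16^n$.} Take $m<n$ with $q_m \le 16^n < q_{m+1}$. This $m$ is large because $n$ is. By (\ref{tongue}) and (\ref{jensen}), $t$ is within $C \, 16^{-n}/q_m$ of an endpoint of the interval $\rho^{-1}(p_m/q_m)$. If $k_1, \ldots, k_m$ are the first partial quotients of $\alpha$, then
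\[
 2^{-8n} \le 16^{-n}/q_m \le 4^{-n} q_m^{-3/2} \le 4^{-n} (k_1 \cdots k_m)^{-3/2} .
\]
Sum over all $m<n$, all $k_1, \ldots, k_m$, and the finitely many possible integer parts of $\alpha$. Since $\sum_{k \ge 1} k^{-3/2} < 3$, the intervals obtained have total length $O((3/4)^n)$.

\medskip\noindent
\emph{Case 2: $q_n \le 16^n$, and $\ell_m \le 2^{-\eta n} q_m^{-2}$ for some $1 \le m \le n$.} Again $m$ is large because $n$ is. By (\ref{tongue}), $t$ is within $C \, 2^{-\eta n} q^{-2}$ of an endpoint of $\rho^{-1}(p/q)$, for some $p/q \in \rho(J)$ with $q \le 16^n$. There are $O(q)$ numerators for each $q$. So these intervals have total length $O(n 2^{-\eta n})$, and each has length at least $2^{-9n}$.

\medskip\noindent
\emph{Case 3: $q_n \le 16^n$, and $\ell_m > 2^{-\eta n} q_m^{-2}$ for all $1 \le m \le n$.} Then $\ell_m \ge 2^{-9n}$ for these $m$, and $H(d_n) \le \eta n$ by (\ref{jensen}). We claim that $\pi_i > \sigma/(10V)$ for at least $n/2$ levels $i \le n$.

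If not, Lemma \ref{lem-gain} applies to a set $\mathcal{G}$ of at least $n/3$ levels $i \le n-Q$. By telescoping, $\prod_{i \in \mathcal{G}} q_{i+Q}/q_i \le q_n^Q \le 16^{nQ}$. The inequality of arithmetic and geometric means gives
\[
 \sum_{i \in \mathcal{G}} \frac{q_i}{q_{i+Q}} \ge \frac{n}{3} \, 16^{-3Q} .
\]
By (\ref{cf1}), a power of 2 equals $r_i$ for at most two values of $i$, and $r_i \ge d_n$ for $i \in \mathcal{G}$. Let $r$ be the power of 2 in $[d_n, 2d_n)$. Adding the non-negative increments (\ref{increment}) over the dyadic scales down to $r$, we obtain
\[
 H(d_n) \ge H(r) - \log 2 \ge \frac{c_1}{6} \, 16^{-3Q} n - \log 2 \ge 2\eta n - \log 2 .
\]
This is a contradiction for large $n$, and the claim follows.

Lemma \ref{lem-capture} now yields $\sum_{j < 11n} \varphi_j(t) \ge \beta\sigma n/(20V) = 12 \eta_0 n$. So $t$ belongs to the set of Lemma \ref{lem-rare} with $N = \lceil 11n/R \rceil$. That set is covered by intervals of length at least $2^{-13n}$ and of total length $O(e^{-\eta_0 n/R})$.

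\medskip

Let $U_n$ be the union of the intervals from the three cases. Each has length at least $2^{-13n}$, and their lengths add up to $O(2^{-13\delta n})$ for some $\delta = \delta(K, V, \sigma) \in (0,1)$. Thus $U_n$ can be covered by $O(2^{13(1-\delta)n})$ intervals of length $2^{-13n}$. It follows that $\bigcap_{n \ge n_0} U_n$ has upper box dimension at most $1 - \delta$, for every $n_0$. Every point of $E$ interior to $J$ belongs to one of these countably many sets.
\qed

\proofof{Theorem \ref{thm-circle}(ii)} It suffices to treat one rotation number $p/q$, and implied constants may now depend on it. Let $X$ be the set of $x \in \R$ such that $F_t^q(x) = x+p$ for some $t \in J$. By (H1) this $t =: \tau(x)$ is unique. Write $x_j := F_{\tau(x)}^j(x)$, which again belongs to $X$.

Let $x<x'$ be in $X$, with $t = \tau(x)$ and $t' = \tau(x')$. Then $x_j < x_j'$ for all $j$. This is clear for $j \ge 0$ if $t \le t'$, and for $j \le 0$ if $t>t'$, and periodicity does the rest. Put
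\[
 w_j := \min\{ x_j', \, F_t^{-1}(x_{j+1}') \} > x_j .
\]
If a marked point satisfies $b(t) < w_j$, then $b(t') < x_j'$. For $t' \ge t$ this follows from $b(t') \le b(t)$. For $t'<t$ it follows from $F_{t'}(b(t')) \le F_t(b(t)) < x_{j+1}'$.

Translating by integers, we may assume that the $b_y$ are uniformly bounded. Define on $X$
\[
 M(x) := x + \int_Y \lfloor x - b_y(\tau(x)) \rfloor \, d\nu(y) .
\]
The previous observation, applied to the integer translates of the $b_y$, and (H2) give
\begin{equation} \label{M}
 M(x_j') - M(x_j) \ge x_j' - x_j + \mathrm{Var}_{(x_j, w_j)} \log F_t' .
\end{equation}
The function $\sum_{j=0}^{q-1} M(x_j)$ is bounded on $X \cap [0,1)$. For small $\eps>0$, divide this set into $O(1/\eps)$ parts on each of which the function oscillates by at most $\eps$.

Suppose that $x<x'$ lie in the same part and that $(F_t^q)'(x+) = 1$. By (\ref{M}), both $h_j := x_j' - x_j$ and the variation of $\log F_t'$ on $(x_j, w_j)$ are at most $\eps$. Hence
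\[
 F_t(w_j) - x_{j+1} = F_t'(x_j+) \, (w_j - x_j) + O(\eps^2) .
\]
If $t' \ge t$, then $w_j = x_j'$ and $x_{j+1}' - F_t(w_j) \asymp t' - t$. If $t'<t$, then $F_t(w_j) = x_{j+1}'$ and $x_j' - w_j \asymp t - t'$. In both cases
\[
 h_{j+1} = F_t'(x_j+) \, h_j + e_j (t' - t) + O(\eps^2), \qquad e_j \asymp 1 .
\]
Iterate this $q$ times. Since $h_q = h_0$ and the product of the derivatives is 1, we get $|t' - t| = O(\eps^2)$. So the parameters in question are covered by $O(1/\eps)$ sets of diameter $O(\eps^2)$, and their upper box dimension is at most $1/2$.
\qed

\end{document}
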